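\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NCS}{\widetilde\Sigma}
\newcommand{\psc}{\pi^{\mathrm{sc}}}
\newcommand{\pca}{\pi^{\mathrm{ca}}}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\begin{abstract}
Existing symbolic models of networked control systems (NCS) need a bound on the number of consecutive packet losses. A network that loses packets at random obeys no such bound. The controller then faces a partially observed stochastic game, and for such games synthesis is undecidable in general. We prove that for NCS the problem can nevertheless be solved, provided that every measurement has a positive probability of arriving without delay. Both links may delay, reorder and lose packets at random, the finite plant model may combine adversarial and stochastic uncertainty, and the specification may be any $\omega$-regular property. An optimal controller exists, the optimal satisfaction probability can be computed to any precision, and a finite symbolic controller attains it to that precision. Whether this probability equals one is decidable and does not depend on the numerical loss rates. For parity specifications and a fixed delay bound, the algorithms run in exponential time and both problems are EXPTIME-hard. The results follow from a theorem that extends the decidability of revealing partially observable Markov decision processes to games against a fully informed opponent. We also treat unbounded measurement delays and nonlinear continuous plants.
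\end{abstract}

\title[Optimal Symbolic Control over Random Networks]{Optimal Symbolic Control of Networked Systems with Random Delays and Unbounded Packet Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In a networked control system (NCS), measurements and commands travel over links that quantize, delay, reorder and lose them. Symbolic models make it possible to design controllers for such systems against specifications in linear temporal logic (LTL). Zamani, Mazo, Khaled and Abate \cite{ZMKA} showed how a finite abstraction of the plant can be lifted to a finite abstraction of the whole NCS; see also \cite{BPD,SENSE}. These constructions treat the network as an opponent and count a loss as a long delay, so they need a bound on the number of consecutive losses. The first problem left open in \cite{ZMKA} is to construct symbolic models for networks with a probabilistic description.

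Such a description changes the nature of the problem. Even under independent losses, arbitrarily long outages occur almost surely, and during an outage the controller must act on an unobserved state. That state is driven both by chance, for instance by lost commands, and by an opponent, who resolves the nondeterminism of the abstraction. Rare outages cannot be neglected, because over an infinite horizon they happen infinitely often. Truncating them gives wrong answers even in the limit (Section \ref{sec:example}).

General theory does not settle the matter. For partially observable Markov decision processes (POMDPs), the optimal reachability probability cannot be approximated \cite{MHC} and almost-sure parity is undecidable \cite{BBG}. Both problems were recently shown to be solvable for \emph{revealing} POMDPs, in which each visited state is announced with positive probability \cite{Belly,Asadi}. Those results allow no opponent, and hence no nondeterministic abstraction. The one result on revealing two-player games that we know of is an undecidability theorem, in which the opponent is also partially informed \cite{Belly}.

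In this article we solve the synthesis problem for random delays and losses, under the assumption that each measurement arrives without delay with some positive probability. We show that the best probability of satisfying an $\omega$-regular specification, taken over all controllers and against all causal disturbances, is attained and is computable to any precision. We construct finite symbolic models whose controllers come arbitrarily close to it, and we decide almost-sure realizability. The main statement is Theorem \ref{thm:main}. It rests on Theorem \ref{thm:games}, which solves revealing parity games against an opponent who sees the state and the input. This is the opponent that a sound abstraction requires.

The proof starts from a simple inequality. Whatever the controller does during an outage, it cannot obtain more from a hidden state than it could if that state were announced. The shortfalls at different hidden states are therefore nonnegative and cannot cancel. We deduce that an optimal controller has to remember exactly only a few \emph{sets} of states, namely those where the shortfall vanishes at the scale of each odd priority and at the scale of the value itself. Everything else can be rounded, with an error that does not accumulate over time.

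\section{Notations and Basic Concepts}
\subsection{Notations}
We write $\N$ and $\N_0$ for the positive and the nonnegative integers, $[a;b]$ for the integers between $a$ and $b$, and $\Vert\cdot\Vert$ for the infinity norm. The set of probability distributions on $A$ is $\Delta(A)$, and $A^*$ is the set of finite words over $A$. Probabilities given to an algorithm are rational and written in binary. Exponential time means time $2^{q(\ell)}$ for a polynomial $q$ of the input length $\ell$. A precision $\varepsilon\in(0,1)$ contributes $\log(1/\varepsilon)$ to that length.

\subsection{Plants and specifications}
\begin{definition}
A \emph{plant} is a tuple $\Sigma=(X,x_0,U,W,T,Y,H,c)$ consisting of:
\begin{itemize}
\item finite sets $X$, $U$, $W$ of states, inputs and disturbances, and an initial state $x_0$;
\item a transition law $T(\cdot\mid x,u,w)\in\Delta(X)$;
\item an output map $H:X\to Y$, with $Y$ finite;
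\item a priority map $c:X\to[0;d]$.
\end{itemize}
A trajectory \emph{satisfies the specification} if the largest priority that it visits infinitely often is even. We may assume $d\le 2|X|$.
\end{definition}

When every $T(\cdot\mid x,u,w)$ is a point mass, $\Sigma$ is a nondeterministic symbolic model as in \cite{ZMKA}. When $|W|=1$, it is a Markov decision process. Interval models are obtained by letting $w$ select a vertex of the set of admissible laws. The output $H$ describes any measurement that reaches the controller without using the network, and is constant if there is none.

Every $\omega$-regular property is recognized by a deterministic parity automaton, which for an LTL formula has at most doubly exponential size \cite{BK,Pit}. Such a property is handled by taking $\Sigma$ to be the product of the physical model with the automaton. The sensor runs the automaton and transmits the product state.

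\section{Revealing Systems \& Their Models}\label{sec:systems}
We use one class of games to describe all the NCS in this paper.

\begin{definition}
A \emph{system} is a tuple $\G=(S,R,U,A,Z,P,c,\rho)$ consisting of:
\begin{itemize}
\item countable sets $S$ of states and $Z$ of signals, and a finite set $R\subseteq S\cap Z$;
\item finite sets $U$ of inputs and $A$ of moves of the opponent;
\item finitely supported laws $P(\cdot,\cdot\mid s,u,a)\in\Delta(S\times Z)$;
\item a priority map $c:R\to[0;d]$, and a map $\rho:S\to R$ that fixes each element of $R$.
\end{itemize}
It is \emph{finite} if $S$ and $Z$ are finite. Every function on $R$, including $c$, is extended to $S$ by composition with $\rho$.
\end{definition}

In state $s$ the controller picks $u$, the opponent then picks $a$, and the next state and signal are drawn from $P$. We call $(s,u,a)$ a \emph{step} and write $\Post(s,u,a)$ for the set of its possible next states. A controller is a map $(U\times Z)^*\to\Delta(U)$. An opponent may randomize and may use the whole history, including the current state and input. The \emph{value} of an initial state $r\in R$ is
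\[
V(r)=\sup_{\text{controllers}}\ \inf_{\text{opponents}}\ \PP_r(\text{the specification is satisfied}).
\]

A signal in $R$ is an \emph{announcement}, and we put $Z^\circ=Z\setminus R$. Announcements divide a play into \emph{rounds}. A \emph{plan} is a controller for one round, that is, a map $\theta:(U\times Z^\circ)^*\to\Delta(U)$. We write $\theta(u)$ for the probability that its first input is $u$, and $\theta^{uz}$ for its continuation after $(u,z)$. For $y:R\to[0,1]$, let $J_y(\theta,s)$ be the infimum over opponents of the expectation of $y$ at the first announcement, when $\theta$ is used from $s$.

\begin{definition}\label{def:rev}
A system is \emph{revealing} if the following hold for some $\beta>0$:
\begin{itemize}
\item[(R1)] if $r\in R$ and $P(s',r\mid s,u,a)>0$, then $s'=r$;
\item[(R2)] if $s'\in\Post(s,u,a)$, then $P(\rho(s'),\rho(s')\mid s,u,a)\ge\beta$;
\item[(R3)] $\sup_\theta J_y(\theta,s)\le\sup_\theta J_y(\theta,\rho(s))$ for all $s$ and $y$.
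\end{itemize}
We then put $n=|R|$ and $\kappa=n\beta^{-n-1}$.
\end{definition}

By (R2), every step ends the round with probability at least $\beta$. If $S=R$, condition (R3) is void. If moreover $|A|=1$, we recover the revealing POMDPs of \cite{Belly,Asadi}. In an NCS, the map $\rho$ will discard outdated packets.

For a family $\alpha=(\alpha_z)_{z\in Z^\circ}$ of functions $S\to[0,1]$, define
\[
E_{s,u,a}[y,\alpha]=\sum_{r\in R}P(r,r\mid s,u,a)\,y(r)+\sum_{s'\in S,\ z\in Z^\circ}P(s',z\mid s,u,a)\,\alpha_z(s').
\]
The opponent sees the input, the next state and the signal. Therefore
\begin{equation}\label{eq:rec}
J_y(\theta,s)=\sum_{u\in U}\theta(u)\,\min_{a\in A}E_{s,u,a}\big[y,(J_y(\theta^{uz},\cdot))_z\big].
\end{equation}

We next define the symbolic models. Let $I$ consist of the odd numbers in $[0;d]$ and the symbol $\infty$. Given \emph{ranks} $\rk_i:R\to[1;n]$ for $i\in I$, a step $(s,u,a)$ is called
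\begin{itemize}
\item \emph{$i$-progressing} if some $s'\in\Post(s,u,a)$ has $\rk_i(s')>\rk_i(s)$ or $c(s')>i$;
\item \emph{$i$-neutral} if every $s'\in\Post(s,u,a)$ has $\rk_i(s')=\rk_i(s)$ and $c(s')<i$.
\end{itemize}

\begin{definition}\label{def:model}
Let $\eta\ge0$. An \emph{$\eta$-model} of $\G$ consists of:
\begin{itemize}
\item ranks $(\rk_i)_{i\in I}$ and a function $g:R\to[0,1]$;
\item a countable set $M$ of \emph{modes}, with initial modes $m_r$ for $r\in R$, input laws $\mu_m\in\Delta(U)$, and successors $m[u,z]\in M$ for $u\in U$, $z\in Z^\circ$;
\item for each mode $m$ a \emph{label}, formed by a function $\alpha_m:S\to[0,1]$ and sets $K_i(m)\subseteq S$ for $i\in I$.
\end{itemize}
With $Q_m(s,u,a)=E_{s,u,a}[g,(\alpha_{m[u,z]})_z]$, these data must satisfy:
\begin{itemize}
\item[(M1)] States of equal $\rk_\infty$ have equal $g$. Moreover $r\in K_i(m_r)$ whenever $i=\infty$ or $g(r)>0$.
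\item[(M2)] Let $s\in K_i(m)$, $\mu_m(u)>0$ and $a\in A$. If $(s,u,a)$ is not $i$-progressing, then it is $i$-neutral, and $s'\in K_i(m[u,z])$ whenever $z\in Z^\circ$ and $P(s',z\mid s,u,a)>0$.
\item[(M3)] $\alpha_m(s)\le\sum_u\mu_m(u)\min_aQ_m(s,u,a)+\eta$ for all $m$ and $s$.
\item[(M4)] $g(s)\le Q_m(s,u,a)+\eta$ whenever $s\in K_\infty(m)$, $\mu_m(u)>0$ and $a\in A$.
\end{itemize}
The model is \emph{symbolic} if $M$ is finite.
\end{definition}

The number $g(r)$ is the probability promised when $r$ is announced, and $\alpha_m(s)$ is the probability promised in mode $m$ if the hidden state is $s$. The tolerance $\eta$ applies only to these numbers. Conditions (M1) and (M2) are exact, and they involve only the support of $P$.

\section{Models of Networked Control Systems}\label{sec:ncs}
An NCS $\NCS$ consists of a plant $\Sigma$, a zero-order hold (ZOH), and two links. The measurement sent at time $k$ suffers a delay in $\N_0\cup\{\infty\}$ with law $\psc(\cdot\mid x_k)$. Each command suffers a delay in $[0;N]\cup\{\infty\}$ with law $\pca$. Each delay is drawn from its law independently of the past, and the delay $\infty$ means that the packet is lost. The number of consecutive losses is not limited on either link. Because $\psc$ depends on the state, the model covers position-dependent fading, as well as bursty sensor links whose Markov mode is a component of $x$. Throughout we assume
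\begin{equation}\label{eq:fresh}
\psc(0\mid x)>0\qquad\text{for all }x\in X.
\end{equation}
We say that $\NCS$ has \emph{delay bound $N$} if each $\psc(\cdot\mid x)$ is also supported on $[0;N]\cup\{\infty\}$.

\subsection{Architecture of the closed loop}
As in \cite{ZMKA}, each receiver rejects a packet if it has a more recent one. At time $k$ the following happen in order.
\begin{enumerate}
\item The sensor sends $k$, $x_k$, the command held in the ZOH, and the age $\ell_k$ of that command, capped at $N+1$.
\item The controller receives $H(x_k)$ and the most recent arriving measurement, unless there is none or it is rejected.
\item The controller sends a command $u_k$. It may randomize and may use all it has seen.
\item The ZOH takes the most recent command that has reached it.
\item The disturbance $w_k$ is chosen with knowledge of everything that has happened so far. Then $x_{k+1}$ is drawn from $T$, with the held command as input.
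\end{enumerate}
At time $0$ the ZOH holds a fixed input, $\ell_0=1$, and measurement $0$ counts as received. There is no separate acknowledgment channel. We write $V(\NCS)$ for the supremum over controllers of the infimum over disturbance policies of the satisfaction probability.

\begin{remark}\label{rem:latency}
Suppose that $H$ is constant, that all sensor delays are at least $D>0$, and that $\psc(D\mid x)>0$ for all $x$. Subtracting $D$ from the sensor delays and adding it to the command delays restores \eqref{eq:fresh}. A controller for the new NCS runs on the original one if its clock is set back by $D$ steps. Its guarantee remains valid, because the shift only lets the disturbance see the controller's receptions and commands earlier. We do not claim optimality against disturbances that lack this foresight.
\end{remark}

\subsection{Describing NCS as revealing systems}
The \emph{core} $\xi_k$ consists of $x_k$, the held command, and the list $(u_{k-1},\dots,u_{k-\ell_k+1})$ of more recent commands that have not arrived. There are finitely many cores. The controller knows its own commands, so receiving measurement $k$ is equivalent to learning $\xi_k$.

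We define a system $\G(\NCS)$ that describes the loop just after event (2). Its state is $(\xi_k,b_k)$, where the \emph{buffer} $b_k$ lists the cores of all measurements sent after the most recent received one. Under a delay bound $N$ we keep only those of age less than $N$, and the system is finite. The set $R$ consists of the states with an empty buffer, $\rho$ empties the buffer, and $c$ is inherited from the plant. The initial state $r_0$ lies in $R$.

Delays are resolved one step at a time. A packet with delay law $\pi$ that has not arrived before age $j$ arrives at age $j$ with probability $\pi(j)/\pi(\{j,j+1,\dots,\infty\})$, independently of other packets, where $0/0=0$. Event (4) has at most $N+2$ outcomes, and a move of the opponent assigns a disturbance to each of them, so $A=W^{N+2}$. If the new measurement arrives at once, the buffer is emptied and the signal is the new state. Otherwise the signal lies in $Z^\circ$ and consists of the new output together with the age and core of the accepted measurement, if there is one.

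This description omits only the arrival times of rejected packets, which are mere extra randomness for the opponent. Hence $V(\NCS)=V(r_0)$.

\begin{lemma}\label{lem:ncs}
The system $\G(\NCS)$ is revealing. The number $n$ does not depend on $\psc$, and $\beta$ can be chosen to depend on $\psc$ only through $\min_x\psc(0\mid x)$.
\end{lemma}
This and all later statements are proved in the Appendix.

\section{Symbolic Models for NCS}
The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $\NCS$ be an NCS satisfying \eqref{eq:fresh}.
\begin{itemize}
\item[(a)] Some controller satisfies the specification with probability at least $V(\NCS)$ against every disturbance policy.
\item[(b)] If $\NCS$ has delay bound $N$, then for every $\varepsilon>0$ one can compute $V(\NCS)$ to within $\varepsilon$, together with a finite-state controller that guarantees $V(\NCS)-\varepsilon$.
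\item[(c)] If $\NCS$ has delay bound $N$, then $V(\NCS)=1$ if and only if some deterministic finite-state controller satisfies the specification almost surely against every disturbance policy. This property is decidable and depends only on the supports of $T$, $\psc$ and $\pca$.
\item[(d)] Statement (b) also holds for unbounded sensor delays, if the rational numbers $\psc(j\mid x)$ are given by an algorithm and $\psc(\infty\mid x)>0$ for all $x$.
\end{itemize}
For each fixed $N$, the algorithms in (b) and (c) run in exponential time.
\end{theorem}

The central step is that the models of Definition \ref{def:model} lose nothing.

\begin{theorem}\label{thm:exact}
Every revealing system has a $0$-model with $g\ge V$.
\end{theorem}

That model has infinitely many modes in general, but it can be rounded. For $L\in\N$, call a model \emph{$L$-quantized} if the values of $g$ and $\alpha_m$ are multiples of $1/L$, those of $\mu_m$ are multiples of $1/(L|U|)$, and distinct modes have distinct labels.

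\begin{corollary}\label{cor:finite}
For every $L\in\N$, every finite revealing system has an $L$-quantized, and hence symbolic, $(2/L)$-model with $g\ge V-1/L$.
\end{corollary}

\section{Symbolic Controller Synthesis and Refinement}
\subsection{Controller synthesis}\label{sec:alg}
The \emph{controller of a model} starts from $r$ in mode $m_r$, and in mode $m$ it draws its input $u$ from $\mu_m$. It moves to $m[u,z]$ on a signal $z\in Z^\circ$, and to $m_{r'}$ on an announcement $r'$. The next theorem bounds its error over the infinite horizon.

\begin{theorem}\label{thm:sound}
Let $\G$ satisfy (R1) and (R2). From every $r\in R$ and against every opponent, the controller of an $\eta$-model satisfies the specification with probability at least $g(r)-\kappa\eta$.
\end{theorem}

For a finite system with initial state $r_0$, a best $L$-quantized $(2/L)$-model is found by fixed-point computations.
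\begin{enumerate}
\item Enumerate all ranks, and all quantized $g$ that are constant on states of equal $\rk_\infty$.
\item For each choice, start from the set of all quantized labels. Repeatedly delete a label if no quantized input law and no choice of successors among the remaining labels satisfy (M2)--(M4) at it.
\item Accept the choice if for each $r\in R$ some remaining label can serve as $m_r$ in (M1).
\item Return an accepted choice with the largest $g(r_0)$, with the remaining labels as modes.
\end{enumerate}

\begin{theorem}\label{thm:games}
Let $\G$ be a revealing system and $r_0\in R$. Some controller guarantees $V(r_0)$. If $\G$ is finite, then:
\begin{itemize}
\item[(i)] one can compute in exponential time a number within $\varepsilon$ of $V(r_0)$ and a finite-state controller that guarantees $V(r_0)-\varepsilon$;
\item[(ii)] $V(r_0)=1$ if and only if a deterministic finite-state controller wins almost surely. This is decidable in exponential time, and the answer is the same for revealing systems that differ only in the positive values of $P$.
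\end{itemize}
\end{theorem}

Network statistics are rarely known exactly. The following bound shows that small errors in them are harmless, and it also yields Theorem \ref{thm:main}(d).

\begin{corollary}\label{cor:pert}
Let $\G$ be revealing. Let $\G'$ be obtained by replacing $P$ with a law $P'$ that satisfies (R1) and (R2) with the same $\beta$. Suppose that, for every step, the support of $P'$ is contained in that of $P$, the set $\rho(\Post(s,u,a))$ is unchanged, and the two laws have total variation distance at most $\eta$. Then the value of $\G'$ is at least $V-\kappa\eta$.
\end{corollary}

\subsection{Refinement to continuous plants}
Consider a sampled plant in Euclidean space,
\begin{equation}\label{eq:cont}
x_{k+1}=f(x_k,u_k)+w_k,\qquad \Vert w_k\Vert\le\gamma,
\end{equation}
with a finite input set and a rational initial state. The working region is a finite union of disjoint bounded half-open boxes with rational corners. A state that leaves it is replaced by an absorbing state $\mathsf{out}$. On the region, each $f(\cdot,u)$ has a known rational Lipschitz constant $\Lambda$ and can be evaluated at rational points to any accuracy.

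Fix an $\omega$-regular property of the sequence of visited boxes, counting $\mathsf{out}$ as a box. Fix also a network as in Theorem \ref{thm:main}(b) or (d), with $\psc$ depending only on the current box, and let $H$ be constant. Let $p(\gamma)$ be the optimal satisfaction probability when packets carry the exact real state. Disturbance policies are taken to be deterministic, so that each of them produces only countably many histories. The function $p$ is nonincreasing, and is thus continuous outside a countable set.

\begin{corollary}\label{cor:cont}
If $p$ is continuous at $\gamma>0$, then from rational approximations of $\gamma$ one can compute $p(\gamma)$ to within any $\varepsilon>0$. One can also compute a finite-state controller that uses quantized measurements and guarantees $p(\gamma)-\varepsilon$.
\end{corollary}

\section{Complexity Analysis}\label{sec:complexity}
To obtain precision $\varepsilon$ we take $L=\lceil(1+2\kappa)/\varepsilon\rceil$, so that $\log L$ is polynomial in the input length. The number of quantized labels, and hence of modes, is at most
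\[
\mathcal L=(L+1)^{|S|}\,2^{|S||I|}.
\]
No bound on consecutive losses enters this size. The algorithm of Subsection \ref{sec:alg} examines at most $(L+1)^n n^{n|I|}$ choices. For each it tests labels $O(\mathcal L^2)$ times, and one test inspects at most $(L|U|+1)^{|U|}\mathcal L^{|U||Z|}$ candidates. The total time is exponential.

For an NCS with delay bound $N$ we have
\[
n\le|X|(|U|+1)^{N+1},\qquad |S|\le(n+1)^{N+1},\qquad |Z|\le n+|Y|(Nn+1),
\]
and $|A|=|W|^{N+2}$. For fixed $N$, the system $\G(\NCS)$ can therefore be built in polynomial time. The resulting exponential bound is matched by a lower bound.

\begin{theorem}\label{thm:hard}
It is EXPTIME-hard to distinguish $V(\NCS)=1$ from $V(\NCS)=0$. This holds even for safety specifications, a perfect command link, and a sensor link that loses each packet with probability $1/2$ and otherwise delivers it at once.
\end{theorem}

\section{Example}\label{sec:example}
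We show that bounding the number of consecutive losses does not approximate a random network. The plant stays in the state $\mathsf{idle}$ until it receives the command $\mathsf{go}$. The disturbance then moves it to $\mathsf{left}$ or $\mathsf{right}$. If the next command names the correct side, the plant enters the absorbing state $\mathsf{goal}$, and otherwise it enters the absorbing state $\mathsf{fail}$. The specification is $\Diamond\,\mathsf{goal}$. The output is constant, commands arrive at once, and each measurement is lost with probability $q\in(0,1)$ and otherwise arrives at once.

Here $V(\NCS)=1-q/2$. The controller attains this by guessing uniformly when the decisive measurement is lost, and a uniformly random disturbance allows no more.

Now allow at most $B\ge1$ consecutive losses. If the losses are adversarial, as in \cite{ZMKA}, the specification cannot be enforced, because the network can drop just the decisive measurement. If the losses stay random and delivery is forced after $B$ of them, the value is $1$: the controller waits for $B$ consecutive losses and then sends $\mathsf{go}$. Both answers are the same for every $B$, and neither approaches $1-q/2$.

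\section{Relationship to Adjacent Work}
The constructions in \cite{ZMKA,BPD,SENSE} give sure guarantees under bounded delays and bounded runs of losses. Our architecture, including the rejection of outdated packets, is adapted from \cite{ZMKA}. Controller refinement there first makes all delays constant by buffering, whereas our controllers act on whatever has arrived. Probabilistic networks are considered for safety of Markov decision processes under random delays in \cite{NBC}, and for finite-horizon safety of stochastic linear plants in \cite{Barrier}.

The closest results concern revealing POMDPs. Belly, Fijalkow, Gimbert, Horn, P\'erez and Vandenhove \cite{Belly} introduced the class under the name ``strongly revealing'' and proved that almost-sure parity is EXPTIME-complete. Asadi, Chatterjee, Lurie and Saona \cite{Asadi} proved that optimal policies exist and that the value can be approximated in exponential time. Theorem \ref{thm:games} extends these upper bounds and the existence of optimal policies from $|A|=1$ to games. The earlier proofs use a belief-support decision process and uniform randomization over value-preserving actions. Against an opponent the belief depends on the opponent's unknown strategy, and our proof does not use beliefs.

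There is no conflict with the undecidability of revealing games in \cite{Belly}, where the opponent does not see the state. Without revelations, games against a fully informed opponent are undecidable; see \cite{Latha} for an overview in terms of robust POMDPs. Their almost-sure problem is EXPTIME-complete if the controller is required to have finite memory \cite{CDNV}. Theorem \ref{thm:games}(ii) shows that in revealing systems this requirement costs nothing.

Several of our tools are borrowed. The use of one discount factor per priority comes from \cite{AHM}, the vectors $\alpha_m$ are those of \cite{SS}, and the ranks are a probabilistic form of progress measures \cite{Jur}. Corollary \ref{cor:cont} combines our theorem with Liu's idea \cite{Liu} of placing an abstraction between two disturbance levels.

\section{Discussion and Conclusions}
We have constructed symbolic models for NCS with random delays, reordering and unlimited losses on both links, and shown that their controllers are optimal up to any prescribed error. Under assumption \eqref{eq:fresh}, this answers the first question of \cite{ZMKA} for delays and dropouts.

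Three limitations remain. For links with a positive minimum latency, our controllers are sound but need not be optimal (Remark \ref{rem:latency}). We approximate the value, and do not compare it exactly with a threshold other than $1$. Finally, we do not treat scheduling protocols under which no single packet contains the whole state.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:ncs}]
Condition (R1) holds by construction. The law of the next core depends only on $(\xi,u,a)$, which ranges over a finite set. Let $\beta_0$ be the least positive probability in these laws. Given a next core with plant state $x'$, the new measurement arrives at once with probability $\psc(0\mid x')$. So (R2) holds with $\beta=\beta_0\min_x\psc(0\mid x)$. The number $n$ is the number of cores.

For (R3), fix a state $s=(\xi,b)$ and a plan $\theta$. From $\rho(s)$, the controller can simulate the arrivals of the packets in $b$ with private coins, since their ages and delay laws are determined by $b$. It passes the real outputs and the real accepted measurements to $\theta$. Until the first real measurement arrives, it also passes the simulated measurements that would be accepted. A real measurement is more recent than all packets in $b$, so $\theta$ receives exactly the signals it would receive from $s$. The packets in $b$ affect the cores only through the inputs, and they never cause an announcement.

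Every opponent from $\rho(s)$ thus corresponds to an opponent from $s$ who ignores the packets in $b$, and the two give the same law of the first announcement. Hence the simulating controller guarantees $J_y(\theta,s)$. Finally, replace its private coins by the conditional law of its next input given its past inputs and signals, as in Kuhn's theorem. This gives a plan with the same law of play.
\end{proof}

The proof of Theorem \ref{thm:exact} uses stopped games. Put $\chi_i=1$ for even $i$ and $\chi_i=0$ for odd $i$. For $\lambda=(\lambda_0,\dots,\lambda_d)\in[0,1)^{d+1}$, let $\G^\lambda$ be the game in which each announcement $r$ stops the play with probability $\lambda_{c(r)}$, with payoff $\chi_{c(r)}$. The initial state does not count as an announcement. A play that never stops pays $1$ if it satisfies the specification and $0$ otherwise. Let $v^\lambda(r)$ be the sup-inf expected payoff from $r$, so that $v^0=V$, and put
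\[
y^\lambda(r)=\lambda_{c(r)}\chi_{c(r)}+(1-\lambda_{c(r)})\,v^\lambda(r).
\]

For $C\subseteq R$, let $\Psi_C^\lambda(y)$ be the sup-inf value when the play is cut at the first announcement $r\in C$, before the decision to stop, and then pays $y(r)$. The map $\Psi_C^\lambda$ is nonexpansive in the infinity norm, and
\begin{equation}\label{eq:dp}
v^\lambda=\Psi_C^\lambda(y^\lambda).
\end{equation}
To see this, note that the specification does not depend on any finite prefix. The controller obtains ``$\ge$'' by playing nearly optimally in the cut game and switching at the cut to a nearly optimal controller for $\G^\lambda$. For ``$\le$'', fix a controller and let the opponent answer it nearly optimally in the cut game. At the cut the opponent knows the controller's history, hence its continuation, and answers that nearly optimally. Taking $C=R$ gives
\begin{equation}\label{eq:bell}
v^\lambda(r)=\sup_\theta J_{y^\lambda}(\theta,r).
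\end{equation}

\begin{lemma}\label{lem:stop}
For every integer $\nu\ge2$ there is a vector $\lambda$ with positive entries such that $\lambda_d\le1/\nu$, $\lambda_i\le\lambda_{i+1}/\nu$ for $i<d$, and $v^\lambda\ge V-(d+1)/\nu$.
\end{lemma}

\begin{proof}
Start from $\lambda=0$ and choose $\lambda_d,\dots,\lambda_0$ in this order. Suppose that $\lambda_j>0$ for $j>i$ and $\lambda_j=0$ for $j\le i$. Let $\lambda[t]$ be $\lambda$ with entry $i$ replaced by $t$. It suffices to find arbitrarily small $t>0$ with $v^{\lambda[t]}\ge v^\lambda-1/\nu$. For even $i$ every $t$ works, because the new stops pay $1$.

Let $i$ be odd and $C=\{r\in R: c(r)=i\}$. The map $\Psi=\Psi_C^{\lambda[t]}$ does not depend on $t$, and \eqref{eq:dp} gives $v^{\lambda[t]}=\Psi((1-t)v^{\lambda[t]})$. A limit point $\phi$ of $v^{\lambda[t]}$ as $t\downarrow0$ therefore satisfies $\phi=\Psi(\phi)$. We show that $v^\lambda\le\phi$, which completes the proof.

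Fix a controller for $\G^\lambda$, an initial state $r$, and $\delta>0$. After the $k$th announcement in $C$, with $k=0$ at the start, let the opponent answer the controller's continuation to within $\delta2^{-k-1}$ in the cut game with terminal payoff $\phi$. Put $F_0=\phi(r)$. For $k\ge1$, let $F_k$ be the value of $\phi$ at the $k$th announcement in $C$ if there is one, and the payoff of the play otherwise. Since $\Psi(\phi)=\phi$, we have $\EE F_{k+1}\le\EE F_k+\delta2^{-k-1}$, and so $\EE F_k\le\phi(r)+\delta$.

If there are finitely many announcements in $C$, then $F_k$ eventually equals the payoff. Otherwise the play never stops and visits priority $i$ infinitely often. By (R2), a step that can enter a priority $j>i$ stops the play with probability at least $\beta\lambda_j$. Hence almost every play that never stops has only finitely many such steps, and in the present case its payoff is $0$. So the payoff is almost surely at most $\liminf_kF_k$. By Fatou's lemma its expectation is at most $\phi(r)+\delta$.
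\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For each $\nu\ge2$ take $\lambda^\nu$ from Lemma \ref{lem:stop}. Write $v^\nu$ and $y^\nu$ for the corresponding functions, and put $\lambda^\nu_\infty=1$. By \eqref{eq:bell}, for each $r\in R$ there is a plan $\theta_r^\nu$ with
\begin{equation}\label{eq:start}
J_{y^\nu}(\theta_r^\nu,r)\ge v^\nu(r)-\lambda_0^\nu/\nu .
\end{equation}
Let $M=R\times(U\times Z^\circ)^*$. The mode $m_r$ is $r$ paired with the empty word, and $m[u,z]$ appends $(u,z)$ to the word of $m$. For $m=(r,\omega)$, let $\theta^\nu_m$ be the continuation of $\theta_r^\nu$ after $\omega$. Define
\begin{gather*}
\alpha_m^\nu(s)=J_{y^\nu}(\theta_m^\nu,s),\qquad D_m^\nu(s)=v^\nu(s)-\alpha^\nu_m(s),\\
Q^\nu_m(s,u,a)=E_{s,u,a}\big[y^\nu,(\alpha^\nu_{m[u,z]})_z\big].
\end{gather*}

\emph{Step 1: the shortfall inequality.}
By (R3) and \eqref{eq:bell}, no plan guarantees more than $v^\nu(s)=v^\nu(\rho(s))$ from $s$. Thus the shortfall $D_m^\nu(s)$ is nonnegative. Applying the same bound to the plan that plays $u$ surely and then continues like $\theta_m^\nu$ gives $\min_aQ_m^\nu(s,u,a)\le v^\nu(s)$. By \eqref{eq:rec},
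\[
D_m^\nu(s)=\sum_u\theta_m^\nu(u)\Big(v^\nu(s)-\min_aQ_m^\nu(s,u,a)\Big),
\]
and every summand is nonnegative. So if $\theta_m^\nu(u)>0$, then for every $a$
\begin{equation}\label{eq:short}
v^\nu(s)-Q_m^\nu(s,u,a)\le D_m^\nu(s)/\theta_m^\nu(u).
\end{equation}
Expand the left side, writing $P(s',z)$ for $P(s',z\mid s,u,a)$. This gives
\begin{multline}\label{eq:key}
\sum_{s',z}P(s',z)\big(v^\nu(s)-v^\nu(s')\big)
+\sum_{r\in R}P(r,r)\,\lambda^\nu_{c(r)}\big(v^\nu(r)-\chi_{c(r)}\big)\\
+\sum_{s',\ z\in Z^\circ}P(s',z)\,D^\nu_{m[u,z]}(s')
\ \le\ \frac{D_m^\nu(s)}{\theta_m^\nu(u)} .
\end{multline}
The sums range over the finitely many outcomes of positive probability.

\emph{Step 2: the limit model.}
Fix a free ultrafilter on the indices $\nu$, and let $\Lim$ denote the limit along it in $[-\infty,\infty]$. Put
\[
g=\Lim v^\nu,\qquad \alpha_m=\Lim\alpha_m^\nu,\qquad \mu_m(u)=\Lim\theta_m^\nu(u).
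\]
Then $g\ge V$. Also $\Lim y^\nu=g$, and hence $\Lim Q_m^\nu=Q_m$. For $i\in I$ and $r,r'\in R$, consider
\[
\Lim\frac{v^\nu(r')-v^\nu(r)}{\lambda_i^\nu}.
\]
Its vanishing is an equivalence relation on $R$, and its sign orders the classes linearly. Let $\rk_i$ number the classes, so that $\rk_i(r')>\rk_i(r)$ exactly when this limit is positive. Since $\lambda_i^\nu\le1$, states of equal $\rk_i$ have equal $g$. Finally, put
\[
K_i(m)=\big\{s:\ \Lim D_m^\nu(s)/\lambda_i^\nu=0,\text{ and } g(s)>0\text{ if }i\ne\infty\big\}.
\]

\emph{Step 3: verification.}
Condition (M1) follows from \eqref{eq:start} and $\lambda_0^\nu\le\lambda_i^\nu$. Condition (M3) holds with equality, by passing to the limit in \eqref{eq:rec}. Condition (M4) is the limit of \eqref{eq:short}.

For (M2), let $s\in K_i(m)$ and $\mu_m(u)>0$, and suppose that $(s,u,a)$ is not $i$-progressing. Divide \eqref{eq:key} by $\lambda_i^\nu$. The right side has limit $0$. Each term on the left has a limit in $[0,\infty]$:
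\begin{itemize}
\item in the first sum, because no successor has a higher rank than $s$;
\item in the second sum, because $c(r)\le i$, and the limit is $0$ if $c(r)<i$ and $P(r,r)g(r)$ if $c(r)=i$;
\item in the third sum, because shortfalls are nonnegative.
\end{itemize}
Hence every term has limit $0$. From the first sum, all successors have the rank of $s$. They therefore have the same $g$ as $s$, which is positive if $i\ne\infty$. From the second sum, no announced successor has priority $i$, and by (R2) no successor has. So the step is $i$-neutral. From the third sum, $s'\in K_i(m[u,z])$ for every possible outcome $(s',z)$ with $z\in Z^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
In the model of Theorem \ref{thm:exact}, round $g$ and each $\alpha_m$ down to multiples of $1/L$. Round each $\mu_m(u)$ down to a multiple of $1/(L|U|)$, and give the missing mass, which is less than $1/L$, to one input in the original support. The supports of $\mu_m$ and the set $\{g>0\}$ do not grow, so (M1) and (M2) persist. Each $Q_m$ decreases by at most $1/L$, and the change of $\mu_m$ costs at most another $1/L$ in (M3). Thus (M3) and (M4) hold with $\eta=2/L$.

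Now keep one mode for each label that occurs, and redirect all initial and successor modes to the kept mode with the same label. The conditions involve initial and successor modes only through their labels, so they still hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sound}]
Fix an opponent. Almost surely all rounds end. Let $r_0=r,r_1,r_2,\dots$ be the states at which they start.

\emph{Step 1: trials.}
Fix $i\in I$. Call round $j$ \emph{covered} if $i=\infty$ or $g(r_j)>0$. The first $i$-progressing step of a covered round, if there is one, is an \emph{$i$-trial}. By (M1), (M2) and induction, all earlier steps of that round are $i$-neutral. The trial is therefore taken from a state of rank $\rk_i(r_j)$ that lies in $K_i(m)$, where $m$ is the current mode. A covered round without a trial preserves $\rk_i$ and enters only priorities less than $i$.

A trial \emph{succeeds} if it immediately announces a state of higher $\rk_i$ or of priority greater than $i$. Whether a step is a trial is determined before its outcome is drawn. By (R2), a trial succeeds with probability at least $\beta$, given the past.

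Group the trials into consecutive blocks of $n$. Call a block \emph{clean} if none of its trials fails, where a trial that never takes place does not fail. Given the pattern of failures in earlier blocks, each block is clean with probability at least $\beta^n$. So almost surely infinitely many blocks are clean, and the index of the first has expectation at most $\beta^{-n}$.

\emph{Step 2: the promise stabilizes.}
Let $i=\infty$. The rank does not change between a success and the next trial, and it can increase at most $n-1$ times in a row. A clean block thus contains fewer than $n$ actual trials, and no trials follow it. Hence the expected number of $\infty$-trials is at most $n\beta^{-n}$. By (M1), rounds without such a trial preserve $g$. So $g(r_j)$ is almost surely eventually constant, and we call its limit $g_\infty$.

\emph{Step 3: the specification holds almost surely on $\{g_\infty>0\}$.}
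Consider a play with $g_\infty>0$ whose largest recurring priority $i$ is odd. From some time on, all rounds are covered and no priority exceeds $i$. Every later round that enters priority $i$ contains an $i$-trial, so there are infinitely many $i$-trials. A sufficiently late clean block would then raise $\rk_i$ exactly $n$ times in a row, which is impossible. The play thus has only finitely many clean blocks, and by Step 1 such plays have probability $0$. Steps 1--3 have used only (M1) and (M2).

\emph{Step 4: the expected promise.}
Let $\theta_m$ be the plan that the controller follows from mode $m$, and let
\[
e=\sup_{m,s}\ \max\{0,\ \alpha_m(s)-J_g(\theta_m,s)\}.
\]
A round continues with probability at most $1-\beta$ at each step. So (M3) and \eqref{eq:rec} give $e\le\eta+(1-\beta)e$, that is, $e\le\eta/\beta$. Suppose that round $j$ has an $\infty$-trial $(s,u,a)$ in mode $m$. By (M4), the conditional expectation of $g(r_{j+1})$ at that moment is at least
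\[
Q_m(s,u,a)-(1-\beta)e\ \ge\ g(s)-\eta/\beta\ =\ g(r_j)-\eta/\beta .
\]
In all other rounds $g(r_{j+1})=g(r_j)$. Summing over rounds, and using Step 2 and bounded convergence, we get $\EE g_\infty\ge g(r)-n\beta^{-n}\eta/\beta$. By Step 3, the specification holds with probability at least $\PP(g_\infty>0)\ge\EE g_\infty\ge g(r)-\kappa\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:games}]
By Theorems \ref{thm:exact} and \ref{thm:sound}, the controller of the $0$-model guarantees $V(r_0)$.

(i) Run the algorithm of Subsection \ref{sec:alg} with $L=\lceil(1+2\kappa)/\varepsilon\rceil$. Every accepted choice yields a $(2/L)$-model. For the ranks and the function $g$ of Corollary \ref{cor:finite}, no label of that model is ever deleted, so this choice is accepted. The returned model thus has $g(r_0)\ge V(r_0)-1/L$. By Theorem \ref{thm:sound} its controller guarantees $g(r_0)-2\kappa/L\ge V(r_0)-\varepsilon$. No controller guarantees more than $V(r_0)$, so $|g(r_0)-V(r_0)|\le\varepsilon$. The running time was bounded in Section \ref{sec:complexity}.

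(ii) Define a \emph{qualitative model} by omitting $\alpha_m$, (M3) and (M4) from Definition \ref{def:model} and adding these requirements: $g$ takes values in $\{0,1\}$, each $\mu_m$ is a point mass, distinct modes have distinct labels, $g(r_0)=1$, and $r_0$ has maximal $\rk_\infty$.

Suppose that $V(r_0)=1$. In the model built for Theorem \ref{thm:exact}, $\rk_\infty$ orders the states by $g$, and $g(r_0)=1$, so $r_0$ has maximal rank. Replace $g$ by the indicator of $\{g>0\}$, replace each $\mu_m$ by one input in its support, and keep one mode per label. The result is a qualitative model.

Conversely, the controller of a qualitative model is deterministic and finite-state. From $r_0$ no $\infty$-trial can occur, since the first would start from a state of maximal rank. Hence $g_\infty=1$, and Step 3 of the proof of Theorem \ref{thm:sound} shows that the controller wins almost surely. In particular $V(r_0)=1$.

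The existence of a qualitative model depends on $P$ only through its support. It is decided in exponential time by the same enumeration and deletion procedure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pert}]
Take a $0$-model of $\G$ with $g\ge V$. Whether a step is progressing or neutral depends only on $\rho(s)$ and $\rho(\Post(s,u,a))$. Together with the inclusion of supports, this shows that (M1) and (M2) hold for $\G'$. Each $Q_m(s,u,a)$ is the expectation of a function with values in $[0,1]$, so it changes by at most $\eta$. The model is therefore an $\eta$-model of $\G'$, and Theorem \ref{thm:sound} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (a)--(c) and the time bounds follow from Lemma \ref{lem:ncs}, Theorem \ref{thm:games} and Section \ref{sec:complexity}. The support of $P$ is determined by the supports of $T$, $\psc$ and $\pca$. Under a delay bound, the controller recovers cores from packets by storing its last $2N$ commands, so it remains finite-state.

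For (d), let $\NCS_B$ be the NCS in which sensor delays greater than $B\in\N$ are turned into losses. It has a delay bound. Any controller for $\NCS_B$ has the same guarantee on $\NCS$ if it discards measurements older than $B$, so $V(\NCS_B)\le V(\NCS)$.

Now describe $\NCS_B$ on the state space of $\G(\NCS)$, by keeping full buffers and setting the arrival probabilities of measurements at ages greater than $B$ to zero. A buffer contains at most one packet of each age. The law of a step therefore changes in total variation by at most
\[
\eta_B=\sum_{x\in X}\frac{1}{\psc(\infty\mid x)}\sum_{B<j<\infty}\psc(j\mid x).
\]
The removed arrival probabilities are less than $1$, because $\psc(\infty\mid x)>0$, so the supports do not grow. The possible next cores and the constant $\beta$ are unchanged. Corollary \ref{cor:pert} gives $V(\NCS_B)\ge V(\NCS)-\kappa\eta_B$, with $\kappa$ independent of $B$. The inner sum equals $1-\psc(\infty\mid x)-\sum_{j\le B}\psc(j\mid x)$, so $\eta_B$ is computable and tends to $0$. Choose $B$ with $\kappa\eta_B\le\varepsilon/2$, and apply (b) to $\NCS_B$ with precision $\varepsilon/2$.
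\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Take a grid of rational mesh $h$ aligned with the boxes. For each cell of the working region, with center $\bar x$, and each input $u$, compute a rational point $\hat f(\bar x,u)$ within $h$ of $f(\bar x,u)$. For rational $\gamma'\ge0$, let the successors of this cell be the cells whose centers lie within $\gamma'+(\Lambda+2)h$ of $\hat f(\bar x,u)$, with cells outside the region identified with $\mathsf{out}$. Let $V_h(\gamma')$ be the value of the NCS built on the product of this finite plant with the specification automaton. With $C=2\Lambda+4$, we claim that
\begin{equation}\label{eq:sandwich}
p(\gamma'+Ch)\le V_h(\gamma')\le p(\gamma').
\end{equation}

Every transition of \eqref{eq:cont} with $\Vert w\Vert\le\gamma'$ projects to a transition between cells. Each disturbance policy thus induces a policy for the finite plant, and a controller for the finite plant keeps its guarantee when it is fed the cell of the measured state. This proves the right inequality. Conversely, from any point of a cell, a disturbance of norm at most $\gamma'+Ch$ can move the state to the center of any successor cell. Against such disturbances, a controller for \eqref{eq:cont} acts as a controller for the finite plant. This proves the left inequality.

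For small $h$, choose rationals $\gamma^+\in[\gamma,\gamma+h]$ and $\gamma^-\in[\gamma-(C+1)h,\gamma-Ch]$. By \eqref{eq:sandwich},
\[
p(\gamma+(C+1)h)\le V_h(\gamma^+)\le p(\gamma)\le V_h(\gamma^-)\le p(\gamma-(C+1)h).
\]
Use Theorem \ref{thm:main} to compute $V_h(\gamma^\pm)$ to within $\varepsilon/8$, and halve $h$ until the two results differ by at most $\varepsilon/2$. This happens because $p$ is continuous at $\gamma$. Then $p(\gamma)-V_h(\gamma^+)\le3\varepsilon/4$. The estimate of $V_h(\gamma^+)$ and an $(\varepsilon/8)$-optimal controller for that finite plant are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
The following problem is EXPTIME-complete \cite{Reif,BD}. Given a finite nonblocking nondeterministic system with state set $X$, an initial state, an output map and a set of bad states, decide whether some deterministic output-feedback controller avoids the bad states on all trajectories.

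Make the bad states absorbing with priority $1$, and give all other states priority $0$. At every state that is not bad and under every input, allow the disturbance to \emph{reset} the plant to a new copy of the initial state that has its own output. Attach the network in the statement.

If a safe controller exists, restarting it at each reset shows that $V(\NCS)=1$. Otherwise, by K\"onig's lemma, there is an $\ell$ such that every deterministic output-feedback controller admits a trajectory that reaches a bad state within $\ell$ steps. Let the disturbance repeatedly reset and then choose $\ell$ original transitions uniformly at random. After a reset, condition on the past, on the controller's random choices, and on the loss of the next $\ell$ measurements. The controller then acts as a deterministic output-feedback controller. Each attempt therefore reaches a bad state with conditional probability at least $(2|X|)^{-\ell}$, and $V(\NCS)=0$.
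\end{proof}

\end{document}
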